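\documentclass[final]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\renewcommand{\O}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ch}{\mathbf 1}
\newcommand{\TT}{\mathbb T}
\newcommand{\weak}{\mbox{\rm-w}}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\ud}{\,\mathrm d}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Strong convergence of the enthalpy]{Strong convergence of the enthalpy in
$C([0,T];L^2(\O))$ for perturbed doubly degenerate parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
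Droniou, Eymard and Talbot showed that, under perturbations of the data of
$\partial_t\beta(u)-\dive a(x,\nu(u),\nabla\zeta(u))=f$, the quantity $\nu(u)$ defined by
$\nu'=\beta'\zeta'$ converges in $C([0,T];L^2(\O))$ along a subsequence. For the conserved
quantity $\beta(u)$ their convergence is only weak in space. We prove that $\beta(u)$ itself
converges in $C([0,T];L^2(\O))$, for every growth exponent $p>1$, for arbitrary plateaux of
$\beta$ and $\zeta$, and without any uniqueness property. We require that the sources converge
in $L^1$ and, in dimension at least two, that the limit operator be uniformly elliptic with
respect to some profile. Counterexamples show that neither condition can be omitted. The proof
rests on a compactness theorem for arbitrary maximal monotone graphs and fluxes with
measurable coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Let $\O$ be a bounded open subset of $\RR^d$ and $Q=\O\times(0,T)$. This article concerns
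the problem
\begin{equation}\left\{
\begin{aligned}
&\partial_t\beta(u)-\dive[a(x,\nu(u),\nabla\zeta(u))]=f&&\text{in }Q,\\
&\beta(u)(\cdot,0)=\beta(u^{\rm ini})&&\text{in }\O,\\
&\zeta(u)=0&&\text{on }\partial\O\times(0,T).
\end{aligned}\right.\tag{P}\label{P}
\end{equation}
Here $\beta$ and $\zeta$ are nondecreasing and may both have plateaux, $\nu'=\beta'\zeta'$,
and $a$ is a Leray--Lions operator with exponent $p$. We call $\beta(u)$ the enthalpy and
$\zeta(u)$ the temperature. We write $(\mathrm P_n)$ for the same problem with data
$(\beta_n,\zeta_n,\nu_n,a_n,f_n,u_n^{\rm ini})$, and $u_n$ for any of its solutions.

J. Droniou, R. Eymard and K.S. Talbot \cite{det} proved that if the data converge then, along a
subsequence, $\nu_n(u_n)\to\nu(u)$ in $C([0,T];L^2(\O))$ for a solution $u$ of \eqref{P}. For
the enthalpy they obtain convergence that is uniform in time but weak in space. When $p<2$ they
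assume that $\beta$ grows linearly, and when $p\le 2d/(d+2)$ also that it is strictly
increasing. We remove these assumptions and show that
\begin{equation}\label{goal}
\beta_n(u_n)\to\beta(u)\quad\text{strongly in }C([0,T];L^2(\O)).
\end{equation}
For \eqref{goal} we ask that $f_n\to f$ in $L^1(Q)$ and, if $d\ge2$, that the upper and lower
bounds on the limit operator $a$ have the same dependence on the gradient. Without either
condition \eqref{goal} can fail.

The difference between $\nu(u)$ and $\beta(u)$ matters in models of phase change. In the Stefan
problem, $\beta$ is the identity and $\nu=\zeta$ is constant on an interval of enthalpies. The
set where $u$ lies in this interval is the mushy region. There $\nu(u)$ carries no information
on the liquid fraction, whereas \eqref{goal} gives the convergence of $u_n$ itself. For the
Hele-Shaw nonlinearities $\beta(s)=\min(s^+,1)$ and $\zeta(s)=s-\beta(s)$, the function $\nu$
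vanishes identically.

Strong stability of the enthalpy is known in several settings where an $L^1$-contraction
principle is available. P. B\'enilan and M.G. Crandall \cite{bc} treat
$\partial_tu=\Delta\zeta(u)$ on $\RR^d$. D. Blanchard and A. Porretta \cite{bp} treat
renormalised solutions of Stefan problems under $L^1$ perturbations of the source and the
initial datum. The result closest to \eqref{goal} that we know of is due to B. Andreianov,
M. Bendahmane, K.H. Karlsen and S. Ouaro \cite{abko}. They perturb all the data, allow
convection terms, and obtain convergence in $L^1(Q)$ from the uniqueness of entropy process
solutions. Their solutions are bounded, their operator is independent of $x$ and satisfies a
Lipschitz-type condition in the unknown, and $\zeta$ must be constant wherever $\beta$ is. In
\eqref{P} the operator is only measurable in $x$ and continuous in the unknown, and we use no
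comparison between two solutions.

Compactness methods reach the boundary of the mushy region but not its interior.
B. Andreianov, C. Canc\`es and A. Moussa \cite{acm} show that at almost every point either the
enthalpy or the temperature converges strongly. What remains is to exclude oscillations of the
enthalpy where the temperature is constant. Formally, $\partial_t\beta(u)=f$ there. For a
single solution with linear diffusion, statements of this kind go back to the study of mushy
regions by I.G. G\"otz and B.B. Zaltzman \cite{gz} and M. O'Leary \cite{ol}; see also
F. Paiano and B. Velichkov \cite{pv} for the strong continuity in time of the liquid fraction.
The underlying issue is one of locality. The absolutely continuous part of a Laplacian
vanishes on level sets, but an integrable divergence need not vanish where the vector field
does; see G. Alberti \cite{alb} and L. Ambrosio, A.C. Ponce and R. Rodiac \cite{apr}.

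Our main tool, Proposition \ref{prop:cutoff}, is a locality property for sequences. It shows
that, in the limit, no heat is conducted into a measurable set on which the temperature stays
below a given level. It is proved with a cut-off function whose width depends on the
temperature, so that the error made by cutting off is absorbed by the dissipation. At almost
every $x$, the Young measure of the enthalpy then obeys transport inequalities in time, and
these force it to be a Dirac mass.

Section \ref{sec:hyp} contains the hypotheses and the main result. Section \ref{sec:mm} states
a compactness theorem for general maximal monotone graphs. Its tools are collected in Section
\ref{sec:pre}, and it is proved in Section \ref{sec:comp}. The main result is deduced in
Section \ref{sec:main}. Appendix \ref{app:one} contains a lemma on measures depending on one
variable, and Appendix \ref{app:ex} the counterexamples.

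\section{Hypotheses and main result}\label{sec:hyp}

Fix $p\in(1,\infty)$ and let $p'=p/(p-1)$. We use the basic hypotheses of \cite{det}, in which
$L$, $M_1$, $M_2$, $\underline a$, $\mu$ are positive constants and $\overline a\in L^{p'}(\O)$:
\begin{subequations}\label{hyp}
\begin{gather}
\beta,\zeta:\RR\to\RR\text{ are nondecreasing and $L$-Lipschitz},\qquad\beta(0)=\zeta(0)=0,\\
|\zeta(s)|\ge M_1|s|-M_2,\qquad\nu(s)=\int_0^s\beta'(r)\zeta'(r)\ud r,\\
a:\O\times\RR\times\RR^d\to\RR^d\text{ is Carath\'eodory},\qquad
(a(x,s,\xi)-a(x,s,\xi'))\cdot(\xi-\xi')\ge0,\\
a(x,s,\xi)\cdot\xi\ge\underline a|\xi|^p,\qquad
|a(x,s,\xi)|\le\overline a(x)+\mu|\xi|^{p-1},\label{hyp:a}\\
f\in L^{p'}(0,T;W^{-1,p'}(\O)),\qquad u^{\rm ini}\in L^2(\O).
\end{gather}
\end{subequations}
Inequalities on $a$ hold for almost every $x$ and all values of the other variables.
Continuity and coercivity imply $a(x,s,0)=0$. Let $B(r)=\int_0^r\zeta(\beta^{-1}(s))\ud s$ on
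the closure of the range of $\beta$, where $\beta^{-1}$ is any right inverse, and $B=+\infty$
elsewhere. A Banach space $X$ with its weak topology is denoted by $X\weak$.

\begin{definition}
A \emph{solution} to \eqref{P} is a measurable $u:Q\to\RR$ such that
\[
\zeta(u)\in L^p(0,T;W^{1,p}_0(\O)),\quad B(\beta(u))\in L^\infty(0,T;L^1(\O)),\quad
\beta(u)\in C([0,T];L^2(\O)\weak),
\]
$\beta(u)(\cdot,0)=\beta(u^{\rm ini})$, and the equation holds in $L^{p'}(0,T;W^{-1,p'}(\O))$.
\end{definition}

Values at a given time always refer to the representative that is continuous in time. We say
that $a$ is \emph{uniformly elliptic with respect to a profile} if there are $\Lambda\ge1$ and
a nondecreasing $\varphi:[0,\infty)\to[0,\infty)$ such that
\begin{equation}\tag{U}\label{U}
a(x,s,\xi)\cdot\xi\ge\varphi(|\xi|)|\xi|\quad\text{and}\quad
|a(x,s,\xi)|\le\Lambda\varphi(|\xi|).
\end{equation}

\begin{theorem}\label{th:main}
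Let $1<p<\infty$. Suppose that the data of \eqref{P} and of every $(\mathrm P_n)$ satisfy
\eqref{hyp} with the same $L,M_1,M_2,\underline a,\mu,\overline a$, and that
\begin{equation}\label{conv}\left\{
\begin{aligned}
&\beta_n\to\beta,\ \zeta_n\to\zeta,\ \nu_n\to\nu\text{ locally uniformly on }\RR,\\
&a_n(x,\cdot,\cdot)\to a(x,\cdot,\cdot)\text{ locally uniformly, for a.e. }x\in\O,\\
&f_n\to f\text{ in }L^{p'}(0,T;W^{-1,p'}(\O)),\qquad
u_n^{\rm ini}\to u^{\rm ini}\text{ in }L^2(\O).
\end{aligned}\right.
\end{equation}
Let $u_n$ solve $(\mathrm P_n)$. There are a solution $u$ of \eqref{P} and a subsequence along
which the following hold.
\begin{enumerate}[\rm(i)]
\item $\beta_n(u_n)\to\beta(u)$ in $C([0,T];L^2(\O)\weak)$, $\nu_n(u_n)\to\nu(u)$ in
$C([0,T];L^2(\O))$, and $\zeta_n(u_n)\to\zeta(u)$ weakly in $L^p(0,T;W^{1,p}_0(\O))$. The last
convergence is strong if $a$ is strictly monotone.
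\item Suppose also that $f_n,f\in L^1(Q)$ with $f_n\to f$ in $L^1(Q)$, and that either $d=1$
or $a$ satisfies \eqref{U}. Then $\beta_n(u_n)$ and $\beta(u)$ belong to $C([0,T];L^2(\O))$,
and
\[
\max_{0\le t\le T}\|\beta_n(u_n)(t)-\beta(u)(t)\|_{L^2(\O)}\to0.
\]
\end{enumerate}
\end{theorem}

Part (i) is the main theorem of \cite{det} without its restrictions linking $p$ and $\beta$.
Part (ii) is the principal new statement.

\begin{remark}
Condition \eqref{U} bears on the limit operator only. It holds whenever $\overline a=0$, and so
for the Richards, Stefan and $p$-Laplace models of \cite{det}. It also holds for
$a=\mathcal K(x,s)\varphi(|\xi|)\xi/|\xi|$, with $\varphi$ nondecreasing and $\mathcal K$ a
bounded, uniformly positive definite matrix. If $\beta(u)$ is the same for all solutions of
\eqref{P}, the whole sequence converges in {\rm(ii)}.
\end{remark}

We do not claim that \eqref{U} is necessary for each individual operator. However, the next
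theorem shows that the upper and lower profiles cannot be allowed to differ by any power of
$|\xi|$ near the origin.

\begin{theorem}\label{th:sharp}
Let $1<p<\infty$, $\beta_n(s)=\beta(s)=s$ and $\zeta_n(s)=\zeta(s)=(s-1)^+-(-1-s)^+$. In each of
the following situations there are $\O$, $T$, data satisfying \eqref{hyp} uniformly in $n$ and
\eqref{conv}, and solutions $u_n$, such that for no $t\in(0,T]$ does $(u_n(t))$ have a
subsequence converging in $L^1(\O)$.
\begin{enumerate}[\rm(a)]
\item $d\ge1$, $a_n=a=|\xi|^{p-2}\xi$, and $f_n\to0$ weakly-$*$ in $L^\infty(Q)$.
\item $d\ge2$, $q\in(1,p)$ is given, $f_n\to f$ in $L^r(Q)$ for all $r<\infty$, the operators
are strictly monotone and independent of $s$, $a_n-a\to0$ uniformly, and
\[
a(x,\xi)\cdot\xi\ge|\xi|^p,\qquad|a(x,\xi)|\le|\xi|^{p-1}+C\min(1,|\xi|^{q-1}).
\]
\end{enumerate}
\end{theorem}

\section{Compactness for maximal monotone graphs}\label{sec:mm}

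By a \emph{graph} we mean a maximal monotone subset $\gamma$ of $\RR^2$ containing the origin.
We write $r\in\gamma(\theta)$ for $(\theta,r)\in\gamma$. No growth condition is imposed. The
inverse $\gamma^{-1}$ is single-valued at all but countably many points of the range. We regard
it as a nondecreasing function, equal to $+\infty$ above the range and to $-\infty$ below it.

A \emph{jump} of $\gamma$ at level $\theta$ is the interior $J=(k_-,k_+)$ of $\gamma(\theta)$,
when this is nonempty. Jumps may be unbounded, and there are at most countably many. We denote
by $\TT_J$ the projection of $\RR$ onto $\overline J$.

We write $\gamma_n\to\gamma$ if each point of $\gamma$ is a limit of points of $\gamma_n$, and
each cluster point of a sequence of points of $\gamma_n$ lies in $\gamma$. The resolvents
$(\mathrm{Id}+\gamma_n)^{-1}$ are $1$-Lipschitz and vanish at $0$, so by the Arzel\`a--Ascoli
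theorem every sequence of graphs has a convergent subsequence.

\begin{definition}
A \emph{$\gamma$-balance} is a quadruple
\[
b\in C([0,T];L^1(\O)\weak),\quad z\in L^p(0,T;W^{1,p}(\O)),\quad A\in L^{p'}(Q)^d,\quad
f\in L^1(Q)
\]
such that $b\in\gamma(z)$ a.e. and $\partial_tb-\dive A=f$ in $\mathcal D'(Q)$.
\end{definition}

\begin{theorem}\label{th:comp}
Let $\gamma_n$ be arbitrary graphs and let $(b_n,z_n,A_n,f_n)$ be $\gamma_n$-balances. Assume:
\begin{enumerate}
\item[\rm(A1)] $(z_n)$ is bounded in $L^p(0,T;W^{1,p}(\O))$ and $(A_n)$ in $L^{p'}(Q)^d$, while
$(b_n(0))$ is relatively compact in $L^1(\O)$ and $(f_n)$ in $L^1(Q)$;
\item[\rm(A2)] $A_n\cdot\nabla z_n\ge\underline a|\nabla z_n|^p$, and $A_n=0$ a.e. on
$\{\nabla z_n=0\}$;
\item[\rm(A3)] there are $\Lambda\ge1$, a nondecreasing $\varphi$ with $\varphi(0+)=0$ and
$0\le\varphi(s)\le\Lambda(1+s^{p-1})$, and functions $\omega_n\ge0$ tending to $0$ in $L^1(Q)$,
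such that
\[
A_n\cdot\nabla z_n\ge\varphi(|\nabla z_n|)|\nabla z_n|-\omega_n,\qquad
|A_n|\le\Lambda\varphi(|\nabla z_n|)+\omega_n.
\]
\end{enumerate}
Then $(b_n)$ is contained, and relatively compact, in $C([0,T];L^1_{\rm loc}(\O))$. If $d=1$,
{\rm(A3)} can be replaced with its consequence
\begin{enumerate}
\item[\rm(A3$'$)] $\ch_{G_n}A_n\to0$ in measure whenever the sets $G_n\subset Q$ are
measurable and $\ch_{G_n}\nabla z_n\to0$ in measure.
\end{enumerate}
\end{theorem}

\begin{remark}
No boundary condition is imposed, and $A_n$ need not come from a monotone or a convergent
operator. In particular, the theorem applies to $A_n=\mathcal K_n(x,t)\nabla z_n$ for any
uniformly bounded and uniformly positive definite measurable matrices $\mathcal K_n$, as in
homogenisation.
\end{remark}

The hypotheses are unchanged if $(b_n,z_n,A_n,f_n)$ is multiplied by $-1$ and $\gamma_n$ is
reflected through the origin. We refer to this symmetry as \emph{reflection}.

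\section{Preliminaries}\label{sec:pre}

\subsection{Young measures and uniform convergence}\label{ssec:young}

We use the following standard facts; see \cite{ball}. A sequence $(g_n)$ that is bounded in
$L^1$ of a bounded set has a subsequence generating a Young measure $(\sigma_x)$. This is a
family of probability measures such that $h(g_n)\weakto\langle\sigma_x,h\rangle$ in $L^1$
whenever $h$ is continuous and $(h(g_n))$ is equi-integrable. The subsequence converges in
measure if and only if almost every $\sigma_x$ is a Dirac mass. If $h_n,h\ge0$ are lower
semi-continuous and $h(r)\le\liminf h_n(r_n)$ whenever $r_n\to r$, then
\begin{equation}\label{lsc}
\int_G\langle\sigma_x,h\rangle\ud x\le\liminf_{n\to\infty}\int_Gh_n(g_n)\ud x
\quad\text{for every measurable }G.
\end{equation}

We also need the equality case of Jensen's inequality. Let
$j(r)=\int_0^rh(\gamma^{-1}(s))\ud s$ with $h$ strictly increasing, and let $\sigma$ be a
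probability measure on the closure of the range of $\gamma$, with barycentre $\overline r$. If
$\langle\sigma,j\rangle=j(\overline r)<\infty$, then $j$ is affine on the convex hull of the
support of $\sigma$. Hence
\begin{equation}\label{jensen}
\sigma\text{ is a Dirac mass or is supported in the closure of a jump of }\gamma.
\end{equation}

Finally, let $g_n,g$ map $[0,T]$ into a metric space. If $g_n(t_n)\to g(t)$ whenever
$t_n\to t$, then $g$ is continuous and $g_n\to g$ uniformly.

\subsection{A chain rule}

The next lemma is a version of the formula of H.W. Alt and S. Luckhaus \cite{al}; see also
\cite{cw}. We include a proof because we need it at every time and for every graph.

\begin{lemma}\label{lem:chain}
Let $(b,z,A,f)$ be a $\gamma$-balance. Let $\psi:\RR\times\O\to\RR$ be bounded, Lipschitz and
nondecreasing in its first variable, and suppose that $\phi=\psi(z,x)$ belongs to
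$L^p(0,T;W^{1,p}_0(\O))$. Set $j(r,x)=\int_0^r\psi(\gamma^{-1}(s),x)\ud s$. Then, for all
$s,t\in[0,T]$,
\[
\Big[\int_\O j(b,x)\Big]_s^t=\int_s^t\!\int_\O(f\phi-A\cdot\nabla\phi).
\]
\end{lemma}

\begin{proof}
The function $j(\cdot,x)$ is convex and Lipschitz, so $\mathcal J(t)=\int_\O j(b(t),x)$ is
bounded and lower semi-continuous. If $r\in\gamma(\theta)$, then $\psi(\theta,x)$ is a
subgradient of $j(\cdot,x)$ at $r$. The equation can be tested with any fixed element of
$W^{1,p}_0\cap L^\infty$. Thus, for a.e. $\tau$ and every $t\in[0,T]$,
\begin{equation}\label{subgrad}
\mathcal J(t)-\mathcal J(\tau)\ge\int_\O(b(t)-b(\tau))\phi(\tau)
=\int_\tau^t\!\int_\O\big(f(s)\phi(\tau)-A(s)\cdot\nabla\phi(\tau)\big)\ud x\ud s.
\end{equation}
Take $t=\tau+h$, divide by $|h|$, integrate against a nonnegative test function of $\tau$, and
let $h\to0$ from either side. The time averages of $f$ and $A$ converge in $L^1$ and $L^{p'}$,
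so $\mathcal J'=\int_\O(f\phi-A\cdot\nabla\phi)$ in $\mathcal D'(0,T)$. Hence $\mathcal J$
agrees a.e. with an absolutely continuous $\widetilde{\mathcal J}$, and
$\mathcal J\le\widetilde{\mathcal J}$ everywhere by lower semi-continuity.

Now fix $t$ and average \eqref{subgrad} over $\tau\in I_h=(t-h,t+h)\cap(0,T)$. By H\"older's
inequality the average of the right-hand side has modulus at most
\[
\|\psi\|_\infty\|f\|_{L^1(\O\times I_h)}
+\|A\|_{L^{p'}(\O\times I_h)}\|\nabla\phi\|_{L^p(\O\times I_h)},
\]
which tends to $0$ with $h$. Therefore $\mathcal J(t)\ge\widetilde{\mathcal J}(t)$.
\end{proof}

From now on $\eta$ denotes a nonnegative Lipschitz function with compact support in $\O$. For
$\theta\in\RR$ and $\eps>0$, the choice $\psi=\eta\min(\eps,(z-\theta)^+)$ gives
\begin{equation}\label{trunc}
\int_{\{\theta<z<\theta+\eps\}}\eta A\cdot\nabla z\le
\eps\Big(\int_\O\eta(|b(0)|+|b(T)|)+\int_Q(|f|\eta+|A||\nabla\eta|)\Big).
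\end{equation}

\subsection{Entropy inequalities}

A \emph{cut-off} is a Lipschitz function $\Psi:[0,\infty)\times\O\to[0,1]$ that is
nondecreasing in its first variable and vanishes for $x$ outside a compact subset of $\O$. For
cut-offs depending on $x$ only, inequalities of the following type are due to J. Carrillo
\cite{car}.

\begin{lemma}\label{lem:entropy}
Let $(b,z,A,f)$ be a $\gamma$-balance with $A\cdot\nabla z\ge0$ and $A=0$ a.e. on
$\{\nabla z=0\}$. Let $k\in\gamma(\theta)$ and let $\Psi$ be a cut-off. Set $v=(z-\theta)^+$,
$\chi=\ch_{\{b>k\}\cup\{z>\theta\}}$ and
\[
e(r,x)=\int_k^{\max(r,k)}\Psi(\gamma^{-1}(s)-\theta,x)\ud s.
\]
Then, for $0\le s\le t\le T$,
\begin{equation}\label{entropy}
\Big[\int_\O e(b,x)\Big]_s^t+\int_s^t\!\int_\O\ch_{\{v>0\}}A\cdot\nabla[\Psi(v,x)]
\le\int_s^t\!\int_\O f\chi\Psi(v,x).
\end{equation}
Moreover, for every $k\in\RR$,
\begin{equation}\label{crude}
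\Big[\int_\O\eta(b-k)^+\Big]_s^t\le\int_s^t\!\int_\O\ch_{\{b\ge k\}}(|f|\eta+|A||\nabla\eta|).
\end{equation}
\end{lemma}

\begin{proof}
Let $k_-\le k_+$ be the endpoints, possibly infinite, of $\gamma(\theta)$. Apply Lemma
\ref{lem:chain} to $\psi=\eta\min(1,(z-\theta)^+/\eps)$ and let $\eps\to0$. This yields
\begin{equation}\label{upper}
\Big[\int_\O\eta(b-k_+)^+\Big]_s^t
=\int_s^t\!\int_\O\ch_{\{z>\theta\}}(f\eta-A\cdot\nabla\eta)-m_{s,t}(\eta),
\end{equation}
where $m_{s,t}(\eta)=\lim\eps^{-1}\int_s^t\int_\O\ch_{\{\theta<z<\theta+\eps\}}\eta
A\cdot\nabla z$. The limit exists because all the other terms converge. Thus $m_{s,t}$ is a
nonnegative Radon measure on $\O$, additive with respect to the interval $[s,t]$. By
reflection,
\[
\Big[\int_\O\eta(k_--b)^+\Big]_s^t\le
-\int_s^t\!\int_\O\ch_{\{z<\theta\}}(f\eta-A\cdot\nabla\eta).
\]
Let $w=b-(b-k_+)^++(k_--b)^+$ and $g=f\ch_{\{z=\theta\}}$. Since $A=0$ a.e. on $\{z=\theta\}$,
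these two relations and the equation give $w(t)-w(s)\le\int_s^tg+m_{s,t}$ as measures on $\O$.
If $H$ is convex and $C^1$ with $0\le H'\le1$, it follows that
\[
H(w(t))-H(w(s))\le H'(w(t))(w(t)-w(s))\le H'(w(t))\int_s^tg+m_{s,t}.
\]
Apply this on each interval of a partition of $[s,t]$ and sum. By translating uniform
partitions and averaging over the translation, we can choose partitions whose right-endpoint
step functions converge in measure to $w$. In the limit,
$[H(w)]_s^t\le\int_s^tH'(w)g+m_{s,t}$. Letting $H'$ tend pointwise to $\ch_{(k,\infty)}$, we get
\[
\Big[\int_\O\eta(w-k)^+\Big]_s^t\le
\int_s^t\!\int_\O\ch_{\{z=\theta,\,b>k\}}f\eta+m_{s,t}(\eta).
\]
Add \eqref{upper}. Since $(b-k)^+=(b-k_+)^++(w-k)^+$, the result is \eqref{entropy} with
$\eta$ in place of $\Psi$. For a general cut-off, take $\eta=\Psi(0,\cdot)$ and add the
identity of Lemma \ref{lem:chain} for $\psi=\Psi((z-\theta)^+,x)-\Psi(0,x)$.

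Since $\chi\le\ch_{\{b\ge k\}}$, we have also proved \eqref{crude} when $k$ is in the range of
$\gamma$. Otherwise $(b-k)^+$ is identically $0$ or identically $b-k$, and \eqref{crude} is
immediate.
\end{proof}

\subsection{Weak limits}

The following lemma adapts an argument of \cite{acm} to varying graphs. Its first step is a
compensated compactness argument as in \cite{mou}.

\begin{lemma}\label{lem:limit}
Let $\gamma_n\to\gamma$ and let $(b_n,z_n,A_n,f_n)$ be $\gamma_n$-balances. Suppose that
$z_n\weakto z$ in $L^p(0,T;W^{1,p}(\O))$, $A_n\weakto A$ in $L^{p'}(Q)^d$, $f_n\to f$ in
$L^1(Q)$, and that $\{b_n(t):n\in\mathbb N,\ t\in[0,T]\}$ is bounded and equi-integrable in
$L^1(\O)$. Along a subsequence, $b_n\to b$ in $C([0,T];L^1(\O)\weak)$ and $(b_n)$ generates a
Young measure $(\pi_{x,t})$ on $Q$, with the following properties.
\begin{enumerate}[\rm(i)]
\item $(b,z,A,f)$ is a $\gamma$-balance.
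\item Almost every $\pi_{x,t}$ is a Dirac mass or is supported in the closure of a jump.
\item If $(k_-,k_+)$ is a jump at level $\theta$, then $(z_n-\theta)^+\to0$ in measure on
$\{b<k_+\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the equation, the functions $t\mapsto\int_\O b_n(t)\phi$ are equi-continuous for
$\phi\in C_c^\infty(\O)$. Equi-integrability and the Arzel\`a--Ascoli theorem give the limit
$b$, which satisfies the limit equation. Let $(\Pi_{x,t})$ be the Young measure of a
subsequence of $(z_n,b_n)$. It is supported in $\gamma$ and has barycentre $(z,b)$. Let $\pi$
be its second marginal and $h$ the weak-$*$ limit of $h_n=\arctan z_n$.

Take $\phi\in C_c^\infty(Q)$ and an even mollifier $\rho_\eps$ in space, and write
\[
\int_Q\phi b_nh_n=\int_Q\big(\rho_\eps*(\phi b_n)\big)h_n+\int_Q\phi b_n(h_n-\rho_\eps*h_n).
\]
For fixed $\eps$, the function $\rho_\eps*(\phi b_n)$ converges pointwise and boundedly. The
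difference $h_n-\rho_\eps*h_n$ is bounded, and is $O(\eps)$ in $L^1$ on the support of $\phi$.
By equi-integrability, the last integral tends to $0$ with $\eps$, uniformly in $n$. Hence
$b_nh_n\weakto bh$, which means that at almost every point
\[
\iint(\arctan\theta-\arctan\theta')(r-r')\ud\Pi(\theta,r)\ud\Pi(\theta',r')=0.
\]
The integrand is nonnegative on $\gamma\times\gamma$. So any two points of the support of $\Pi$
share a coordinate, and the support lies on one horizontal or vertical line. The intersection
of $\gamma$ with such a line is closed and convex, which gives $b\in\gamma(z)$ and (ii).
Finally, if $b<k_+$ then, in either case, every point $(\theta',r)$ of the support satisfies
$b\in\gamma(\theta')$, and hence $\theta'\le\theta$. This gives (iii).
\end{proof}

\subsection{A cut-off that depends on the temperature}

We write $\mathbb B(x,r)$ for the ball of centre $x$ and radius $r$, and $y^-=\max(-y,0)$.

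\begin{proposition}\label{prop:cutoff}
Assume {\rm(A1)--(A3)}. Let $I\subset(0,T)$ be an interval, $E\subset\O$ a measurable set, and
$(\theta_n)$ a bounded sequence such that $v_n=(z_n-\theta_n)^+\to0$ in measure on $E\times I$.
Let $E_0\subset E$ be a nonempty compact set such that
\begin{equation}\label{density}
\lim_{r\to0}\ \sup_{x\in E_0}r^{-d}|\mathbb B(x,r)\setminus E|=0.
\end{equation}
Then there are cut-offs $(\Psi_K)_{K\ge1}$, equal to $1$ for $x\in E_0$, such that
\begin{gather}
\lim_{K\to\infty}\ \sup_n\int_I\int_{\O\setminus E_0}\Psi_K(v_n,x)=0,\label{cut1}\\
\lim_{K\to\infty}\ \limsup_{n\to\infty}
\int_I\Big(\int_\O\ch_{\{v_n>0\}}A_n\cdot\nabla[\Psi_K(v_n,x)]\ud x\Big)^-\ud t=0.\label{cut2}
\end{gather}
\end{proposition}

\begin{proof}
Let $\delta=\dist(\cdot,E_0)$, $\lambda=9\Lambda$, $M=24\lambda$ and $\Phi(s)=\int_0^s\varphi$.
The function $\Phi$ is convex and $\Phi(s)\le s\varphi(s)\le\Phi(2s)$. By considering the cases
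$r\le s/2$ and $r>s/2$, we see that
\begin{equation}\label{young}
\varphi(s)(s-r)\ge\tfrac12\Phi(s)-r\varphi(2r)\qquad(r,s\ge0).
\end{equation}

\emph{Construction.} Set $s_j=2^{-j/p}$ for integers $j\le0$. For $j\ge0$ let
$s_{j+1}=2^{-i}s_j$, where $i\ge1$ is the least integer for which
$\varphi(2\lambda s_{j+1})\le\frac12\varphi(2\lambda s_j)$. Then
\begin{equation}\label{levels}
\varphi(2\lambda s_j)\le2\varphi(4\lambda s_{j+1})\quad(j\in\mathbb Z),\qquad
\varphi(2\lambda s_j)\le2^{-j}\varphi(2\lambda)\quad(j\ge0).
\end{equation}
Given $K$, choose an integer $m\ge0$ with $\lambda\varphi(2\lambda)K^{1/2}2^{-m/2}\le1/K$. Put
\[
y_j=K2^j\delta^2,\qquad\Theta_j=\frac1{1+y_j},\qquad
\vartheta_j=\Theta_{j-1}-\Theta_j=\frac{y_j}{(1+y_j)(2+y_j)}.
\]
Direct computation gives
\begin{equation}\label{weights}
\vartheta_j\le2\vartheta_{j+1},\qquad\vartheta_j\le\min(y_j/2,\sqrt{y_j}),\qquad
\delta|\nabla\Theta_j|\le4\min(\vartheta_j,\vartheta_{j+1}).
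\end{equation}
For $v\ge0$ define
\[
\psi(v,x)=1-\sum_{j\le m}\frac{\vartheta_j}{\delta}\Big(\delta-\frac v{s_j}\Big)^+.
\]
The function $\vartheta_j/\delta$, extended by $0$ on $E_0$, has supremum and Lipschitz
constant $O(K2^j)$ on $\O$. Hence $\psi$ is Lipschitz, the series can be differentiated term by
term, and $\psi=1$ on $E_0$. Outside $E_0$,
\begin{equation}\label{psi}
\psi=\sum_{j\le m}\vartheta_jS_j+\Theta_m,\qquad S_j=\min\Big(1,\frac v{\delta s_j}\Big).
\end{equation}
Fix $\eta\le1$ equal to $1$ near $E_0$, and let $\Psi_K=\eta\psi$. This is a cut-off. For every
$i\le0$ we have $\psi\le S_i+\Theta_i\le2^{i/p}v/\delta+(K2^i\delta^2)^{-1}$. Since $\psi\le1$
and $(v_n)$ is bounded in $L^1(Q)$, this implies \eqref{cut1}.

\emph{A pointwise inequality.} Write $v=v_n(\cdot,t)$, and use from now on the conventions
$s_{m+1}=0$ and $S_{m+1}=1$. Summation by parts shows that, a.e. outside $E_0$,
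\[
\nabla[\psi(v,x)]=\sum_{j\le m}\frac{\vartheta_j}{\delta s_j}\ch_{\{v<\delta s_j\}}\nabla v+Y,
\]
where
\[
Y=\sum_{j\le m}\Big((S_{j+1}-S_j)\nabla\Theta_j
-\ch_{\{v<\delta s_j\}}\vartheta_jS_j\frac{\nabla\delta}\delta\Big).
\]
We have $0\le S_{j+1}-S_j\le S_{j+1}\ch_{\{v<\delta s_{j+1}\}}
+\ch_{\{\delta s_{j+1}\le v<\delta s_j\}}$. By \eqref{weights},
\[
|Y|\le\sum_{j\le m}\frac{\vartheta_j}\delta\ch_{\{v<\delta s_j\}}
\big(5S_j+4\cdot\ch_{\{v\ge\delta s_{j+1}\}}\big).
\]
Let $r_j=\lambda v/\delta$ if $v<\delta s_{j+1}$, and $r_j=\lambda s_j$ otherwise. Then (A3)
gives, with $C_K$ independent of $n$ and $t$,
\[
\ch_{\{v>0\}}A_n\cdot\nabla[\psi(v,x)]\ge\sum_{j\le m}\frac{\vartheta_j}{\delta s_j}
\ch_{\{v<\delta s_j\}}\varphi(|\nabla v|)(|\nabla v|-r_j)-C_K\omega_n.
\]
Apply \eqref{young} to each term. On $\{v<\delta s_j\}$ we must bound the loss
$\ell_j=\vartheta_jr_j\varphi(2r_j)/(\delta s_j)$. Using \eqref{levels} and \eqref{weights}, we
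find:
\begin{itemize}
\item if $v<\delta s_{j+1}$, then
$\ell_j\le\dfrac{\vartheta_j}{2\delta s_j}\Phi(4\lambda v/\delta)$;
\item if $v\ge\delta s_{j+1}$ and $j<m$, then
$\ell_j\le\dfrac{\vartheta_{j+1}}\delta4\lambda\varphi(4\lambda s_{j+1})
\le\dfrac{\vartheta_{j+1}}{\delta s_{j+1}}\Phi(8\lambda s_{j+1})$;
\item if $j=m$, then $\ell_m\le(K2^m)^{1/2}\lambda2^{-m}\varphi(2\lambda)\le1/K$.
\end{itemize}
Since $3\Phi(8\lambda s)\le\Phi(Ms)$, we obtain, a.e. outside $E_0$,
\begin{multline}\label{pointwise}
\ch_{\{v>0\}}A_n\cdot\nabla[\psi(v,x)]\\
\ge\sum_{j\le m}\frac{\vartheta_j}{2\delta s_j}
\Big(\ch_{\{v<\delta s_j\}}\Phi(|\nabla v|)-\Phi\big(M\min(v/\delta,s_j)\big)\Big)
-\frac1K-C_K\omega_n.
\end{multline}

\emph{Absorption near $E_0$.} Whitney's decomposition \cite[Chapter VI]{stein} divides
$\RR^d\setminus E_0$ into cubes $W$ with disjoint interiors and
$\diam W\le\dist(W,E_0)\le4\diam W$. Fix an integer $N\ge2^{d+4}M$, cut each $W$ into $N^d$
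equal cubes $P$, and put $\delta_P=\dist(W,E_0)$. Then
\[
\delta_P\le\delta\le2\delta_P\text{ on }P,\qquad\delta_P/(4N)\le\diam P\le\delta_P/N,
\]
and $P$ lies within distance $2\delta_P$ of a point of $E_0$. By \eqref{density} there is
$R>0$, independent of $K$, such that $\eta=1$ on $P$ and $|P\cap E|\ge|P|/2$ whenever
$\delta_P<R$. Let $O$ be the union of these cubes.

Take such a cube and $V\in W^{1,p}(P)$ with $V\ge0$. By convexity, for a.e. $x,y\in P$,
\[
\Phi\Big(\frac{MV(x)}{\delta_P}\Big)\le\frac MN\int_0^1\Phi\big(|\nabla V|(\tau x+(1-\tau)y)\big)
\ud\tau+\frac12\Phi\Big(\frac{2MV(y)}{\delta_P}\Big).
\]
For each $\tau$, the integral of $\Phi(|\nabla V|(\tau x+(1-\tau)y))$ over $P\times P$ is at
most $2^d|P|\int_P\Phi(|\nabla V|)$. Integrating over $x\in P$ and averaging over
$y\in P\cap E$ therefore gives
\[
\int_P\Phi(MV/\delta_P)\le\frac18\int_P\Phi(|\nabla V|)+\int_{P\cap E}\Phi(2MV/\delta_P).
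\]
Choose $V=\min(v,\delta_Ps_j)$. On $P$ the weight $\vartheta_j/\delta$ varies by a factor of at
most $8$ and is bounded by $K2^j\delta_P$. Also
$\Phi(2MV/\delta_P)\le2M\varphi(2Ms_j)v/\delta_P$. Hence
\[
\int_P\frac{\vartheta_j}\delta\Phi\big(M\min(v/\delta,s_j)\big)\le
\int_P\frac{\vartheta_j}\delta\ch_{\{v<\delta s_j\}}\Phi(|\nabla v|)
+2MK2^j\varphi(2Ms_j)\int_{P\cap E}v.
\]
The series $\sum_{j\le m}2^j\varphi(2Ms_j)/s_j$ converges, because
$\varphi(2Ms_j)\le C2^{-j/p'}$ for $j\le0$. Summing over $P$ and $j$, we deduce from
\eqref{pointwise} that
\begin{equation}\label{near}
\int_O\ch_{\{v_n>0\}}A_n\cdot\nabla[\Psi_K(v_n,x)]
\ge-\frac{|\O|}K-C_K\int_\O\omega_n-C_K\int_Ev_n.
\end{equation}

\emph{Conclusion.} The gradient of $\Psi_K(v_n,x)$ vanishes a.e. on $E_0$. Outside $O\cup E_0$
we have $\delta\ge R$. Differentiating \eqref{psi} directly and using \eqref{weights} gives
$|Y|\le9\psi/\delta$. Since $A_n\cdot\nabla v_n\ge0$, on that set
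\[
\ch_{\{v_n>0\}}A_n\cdot\nabla[\Psi_K(v_n,x)]\ge-(9/R+\|\nabla\eta\|_\infty)|A_n|\psi(v_n,x).
\]
The proof of \eqref{cut1} applies to $\psi$, and $(A_n)$ is bounded in $L^{p'}$. So the
integral of the right-hand side over $(\O\setminus E_0)\times I$ tends to $0$ as $K\to\infty$,
uniformly in $n$. For fixed $K$, the last two terms of \eqref{near} tend to $0$ in $L^1(I)$ as
$n\to\infty$. This proves \eqref{cut2}.
\end{proof}

\section{Proof of the compactness theorem}\label{sec:comp}

The proof of Theorem \ref{th:comp} has five steps. Step 1 provides a weak limit. Steps 2 and 3
describe its Young measure inside a jump. Step 4 deduces strong convergence in $L^1(Q)$, and
Step 5 makes it uniform in time. Only Step 3 uses more than (A1), (A2) and (A3$'$).

\subsection{Step 1: weak compactness}

Inequality \eqref{crude} with $k=0$ and its reflection bound $b_n(t)$ in $L^1_{\rm loc}(\O)$,
uniformly in $n$ and $t$. The part of $\{b_n\ge k\}$ above the support of $\eta$ thus has
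measure $O(1/k)$. By \eqref{crude} and (A1), $\sup_{n,t}\int_\O\eta(b_n(t)-k)^+\to0$ as
$k\to\infty$, and likewise for $-b_n$. The conclusion of the theorem is local. After replacing
$\O$ with a relatively compact open subset, we may therefore assume that $\{b_n(t)\}$ is
bounded and equi-integrable in $L^1(\O)$.

Extract a subsequence such that $\gamma_n\to\gamma$, $(b_n(0))$ and $(f_n)$ converge in $L^1$,
and the conclusions of Lemma \ref{lem:limit} hold. Let $(b,z,A,f)$ and $\pi$ be the limits.

Strong convergence propagates forward over short times. More precisely, along any subsequence,
\begin{equation}\label{forward}
s_n\le t_n,\quad t_n-s_n\to0,\quad b_n(s_n)\to g\text{ in }L^1(\O)
\quad\Longrightarrow\quad b_n(t_n)\to g\text{ in }L^1(\O).
\end{equation}
Indeed, let $(\sigma_x)$ be the Young measure of a subsequence of $(b_n(t_n))$. By
\eqref{crude}, for a.e. $x$ and all rational $k$ we have
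$\langle\sigma_x,(\cdot-k)^+\rangle\le(g(x)-k)^+$. So $\sigma_x$ is supported in
$(-\infty,g(x)]$, and by reflection it is the Dirac mass at $g(x)$.

Taking $s_n=0$ in \eqref{forward} shows that
$\limsup_n\sup_{t\le h}\|b_n(t)-b(0)\|_{L^1(\O)}\to0$ as $h\to0$. Passing to the Young measure
and applying Fatou's lemma, we obtain
\begin{equation}\label{initial}
\liminf_{h\to0}\frac1h\int_0^h\langle\pi_{x,t},|\cdot-b(x,0)|\rangle\ud t=0
\quad\text{for a.e. }x\in\O.
\end{equation}

\subsection{Step 2: bounded variation in time inside a jump}

Fix a jump $J=(k_-,k_+)$ of $\gamma$ at level $\theta$, and set $w_J=\TT_J(b)$. The map $\TT_J$
is the identity on $\overline J$ and is constant on the closure of any other jump. So Lemma
\ref{lem:limit}(ii) gives $w_J=\langle\pi,\TT_J\rangle$. We show that
\begin{equation}\label{bv}
w_J(x,\cdot)\in BV(0,T)\quad\text{for a.e. }x\in\O.
\end{equation}

Let $k\in J$. Approximate two points $(\theta,k\pm\eps)$ of $\gamma$ by points of $\gamma_n$.
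The range of $\gamma_n$ is an interval, so for large $n$ there is $\theta_n$ with
$k\in\gamma_n(\theta_n)$. By monotonicity, $\theta_n\to\theta$. Let $\chi_n$ be the
corresponding function of Lemma \ref{lem:entropy}. By that lemma,
\[
m_n=f_n\chi_n+\dive(\ch_{\{z_n>\theta_n\}}A_n)-\partial_t(b_n-k)^+
\]
is a nonnegative measure on $Q$, and
\[
\int_Q\eta\ud m_n\le\int_\O\eta|b_n(T)-b_n(0)|+\int_Q(|f_n|\eta+|A_n||\nabla\eta|)\le C_\eta,
\]
with $C_\eta$ independent of $n$ and $k$. Do the same for $k'\in(k,k_+)$, with levels
$\theta_n'\ge\theta_n$, and subtract. We find
\[
\partial_t\TT_{(k,k')}(b_n)=\dive(\ch_{G_n}A_n)+\widetilde m_n,\qquad
G_n=\{\theta_n<z_n\le\theta_n'\},\qquad\int_Q\eta\ud|\widetilde m_n|\le3C_\eta.
\]
Since $\theta_n'-\theta_n\to0$, \eqref{trunc} and (A2) show that $\ch_{G_n}\nabla z_n\to0$ in
measure. By (A3$'$) and (A1), $\ch_{G_n}A_n\to0$ in $L^1(Q)^d$. Let $n\to\infty$, and then
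$k\downarrow k_-$ and $k'\uparrow k_+$. It follows that $\partial_tw_J$ is a finite measure on
$\O'\times(0,T)$ for every $\O'\Subset\O$. Slicing gives \eqref{bv}.

\subsection{Step 3: transport of the Young measure}

Keep $J$ and $\theta$ fixed, and define
\[
U(x,t,k)=\langle\pi_{x,t},(\cdot-k)^+\rangle,\qquad F(x,t)=\int_0^tf(x,s)\ud s.
\]
Let $I\subset(0,T)$ be an open interval with rational endpoints, and let
\[
E=\{x\in\O:\ b(x,t)<k_+\text{ for a.e. }t\in I\}.
\]
Take $k\in J$ such that $\pi_{x,t}(\{k\})=0$ a.e. in $Q$. This excludes at most countably many
values. Let $\theta_n$ and $\chi_n$ be as in Step 2. Since
$\ch_{\{b_n>k\}}\le\chi_n\le\ch_{\{b_n\ge k\}}$, the sequence $(\chi_n)$ converges weakly-$*$
to $\pi((k,\infty))=-\partial_kU$. By Lemma \ref{lem:limit}(iii), $v_n=(z_n-\theta_n)^+\to0$ in
measure on $E\times I$. We claim that, for every nonnegative $\alpha\in C_c^1(I)$,
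\begin{equation}\label{transport}
H(x):=\int_I\big(-U\alpha'+f\,\partial_kU\,\alpha\big)(x,t,k)\ud t\le0
\quad\text{for a.e. }x\in E.
\end{equation}

\subsubsection{Case {\rm(I)}: {\rm(A3)} holds}
Let $E_0\subset E$ be a compact set satisfying \eqref{density}. Use \eqref{entropy} with the
cut-off $\Psi_K$ of Proposition \ref{prop:cutoff}, and denote the associated entropy by $e_n$.
Then
\[
\int_I\int_\O\big(-e_n(b_n,x)\alpha'-f_n\chi_n\Psi_K(v_n,x)\alpha\big)\le
-\int_I\alpha\int_\O\ch_{\{v_n>0\}}A_n\cdot\nabla[\Psi_K(v_n,x)].
\]
On $E_0$ we have $\Psi_K=1$ and $e_n(b_n,x)=(b_n-k)^+$. The contribution of $E_0$ to the
left-hand side therefore tends to $\int_{E_0}H$. Elsewhere,
$0\le e_n(b_n,x)\le(b_n-k)^+\Psi_K(v_n,x)$. By \eqref{cut1} and the equi-integrability of
$(b_n)$ and $(f_n)$, the contribution of $\O\setminus E_0$ tends to $0$ as $K\to\infty$,
uniformly in $n$. Thus \eqref{cut2} gives $\int_{E_0}H\le0$.

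By the Lebesgue density theorem and Egorov's theorem, every subset of $E$ of positive measure
contains such a set $E_0$ of positive measure. This proves \eqref{transport}.

\subsubsection{Case {\rm(II)}: $d=1$ and {\rm(A3$'$)} holds}
Let $G$ be a weak cluster point in $L^{p'}(\O)$ of $\int_I\ch_{\{v_n>0\}}A_n\alpha\ud t$.
Inequality \eqref{entropy} with cut-offs depending on $x$ only gives $G'\ge H$ in
$\mathcal D'(\O)$. So $G$ is locally the sum of a nondecreasing and an absolutely continuous
function, and its pointwise derivative is at least $H$ almost everywhere.

By \eqref{trunc} and the convergence of $v_n$, we have $\ch_{\{v_n>0\}}\nabla z_n\to0$ in
measure on $E\times I$. Then (A3$'$) gives $G=0$ a.e. on $E$. The pointwise derivative of $G$
vanishes a.e. on $E$ as well, and \eqref{transport} follows.

\subsubsection{Integration along characteristics}
Use Fubini's theorem and a countable dense family of functions $\alpha$. For a.e. $x\in E$,
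\eqref{transport} then holds for a.e. $k\in J$ and every nonnegative $\alpha\in C^1_c(I)$. Fix
such an $x$ and omit it from the notation.

Let $\kappa\in\RR$ be such that $\kappa+F\in J$ on the support of $\alpha$. Take a mollifier
$\rho$ with small support, and smooth functions $F_i\to F$ in $W^{1,1}(0,T)$. Apply
\eqref{transport} to $\alpha(t)\rho(k-\kappa-F_i(t))$, integrate over $k$, and integrate by
parts in $k$. We get
\[
\int_I\int_J\big(-U\alpha'+(f-F_i')\,\partial_kU\,\alpha\big)\rho(k-\kappa-F_i)\ud k\ud t\le0.
\]
Since $|\partial_kU|\le1$, we can let $i\to\infty$ and then let $\rho$ tend to the Dirac mass.
This gives $\int_IU(t,\kappa+F(t))\alpha'(t)\ud t\ge0$. There are countably many intervals $I$,
so for a.e. $x\in\O$ and every $\kappa\in\RR$,
\begin{equation}\label{mono}
\begin{gathered}
t\mapsto U(x,t,\kappa+F(x,t))\text{ is a.e. equal to a nonincreasing function}\\
\text{on every open interval where }b(x,\cdot)<k_+\text{ a.e. and }\kappa+F(x,\cdot)\in J.
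\end{gathered}
\end{equation}

\subsection{Step 4: convergence in $L^1(Q)$}

For a.e. $x$, apply Lemma \ref{lem:one} to the images of the measures $\pi_{x,t}$ under
$\TT_J$. Their barycentre $w_J(x,\cdot)$ has bounded variation by \eqref{bv}. Hypothesis (a) of
the lemma follows from \eqref{initial}. Where $w_J<k_+$ we have $b<k_+$, and $\pi_{x,t}$ is
supported in $(-\infty,k_+]$ by Lemma \ref{lem:limit}(ii). Taking the image then leaves
$U(x,t,k)$ unchanged for $k\in J$. So (b) follows from \eqref{mono}, and (c) follows by
reflection.

Thus, for every jump $J$, the image of $\pi_{x,t}$ under $\TT_J$ is a Dirac mass almost
everywhere. By Lemma \ref{lem:limit}(ii), so is $\pi_{x,t}$. Hence $b_n\to b$ in $L^1(Q)$.

\subsection{Step 5: uniform convergence in time}

After a further extraction, there is a set $D\subset(0,T)$ of full measure such that, for
$s\in D$, we have $b_n(s)\to b(s)$ in $L^1(\O)$ and $\TT_J(b(x,s))=w_J(x,s-)$ for a.e. $x$ and
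every jump $J$.

Fix $t\in(0,T]$ and a sequence $\tau_i\in D$ with $\tau_i<t$ and $\tau_i\to t$. We first show
that $b(\tau_i)\to b(t)$ in $L^1(\O)$. Let $(\sigma_x)$ be the Young measure of a subsequence
of $(b(\tau_i))$. It is supported in the closure of the range of $\gamma$ and has barycentre
$b(t)$. Let $j(r)=\int_0^r\arctan\gamma^{-1}(s)\ud s$. By Lemma \ref{lem:chain}, applied to the
limit balance, $\int_\O\eta j(b(\tau_i))\to\int_\O\eta j(b(t))$ for every $\eta$. Hence
$\langle\sigma_x,j\rangle=j(b(x,t))$ a.e., and $\sigma_x$ satisfies \eqref{jensen}. On the
other hand, by \eqref{bv}, $\TT_J(b(\tau_i))$ converges a.e. for every jump $J$. So $\sigma_x$
is a Dirac mass, as required.

Now let $t_n\to t$. Choose $i(n)\to\infty$ so slowly that $\tau_{i(n)}\le t_n$ for large $n$
and $b_n(\tau_{i(n)})\to b(t)$ in $L^1(\O)$. By \eqref{forward}, $b_n(t_n)\to b(t)$ in
$L^1(\O)$. When $t=0$, the same follows from \eqref{forward} with $s_n=0$. Therefore $b$ is
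continuous, and $b_n\to b$ uniformly, with values in $L^1(\O)$.

It remains to see that each $b_n$ is continuous. A constant sequence satisfies (A3$'$) by (A2),
and it converges in $L^1(Q)$. Steps 1, 2 and 5 apply to it and give the continuity. \qed

\section{Proof of the main result}\label{sec:main}

Steps 1 to 3 below prove part (i) of Theorem \ref{th:main}. They follow the energy method of
\cite{det,de}, with Young measures replacing the arguments that restricted $p$. Step 4 proves
part (ii). Write
\[
b_n=\beta_n(u_n),\qquad z_n=\zeta_n(u_n),\qquad A_n=a_n(x,\nu_n(u_n),\nabla z_n).
\]
The sets $\gamma_n=\{(\zeta_n(s),\beta_n(s)):s\in\RR\}$ and
$\gamma=\{(\zeta(s),\beta(s)):s\in\RR\}$ are graphs. By the uniform coercivity of $\zeta_n$, we
have $\gamma_n\to\gamma$. Also $B(r)=\int_0^r\gamma^{-1}$, and similarly for the function $B_n$
built from $\beta_n$ and $\zeta_n$.

We use the following facts from \cite[Section 4.1]{det}, none of which involves $p$. The
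functions $B_n$ and $B$ are convex and lower semi-continuous, $B_n\circ\beta_n\to B\circ\beta$
locally uniformly, and $B(r)\le\liminf B_n(r_n)$ if $r_n\to r$. Moreover, with $C$ independent
of $n$,
\begin{equation}\label{B}
r^2\le C(1+B_n(r)),\qquad B_n(\beta_n(s))\le Cs^2.
\end{equation}
In particular, $b_n(0)\to\beta(u^{\rm ini})$ in $L^2(\O)$ and
$B_n(b_n(0))\to B(\beta(u^{\rm ini}))$ in $L^1(\O)$.

\subsection{Step 1: weak limits}

Write $f_n=\dive g_n$ and $f=\dive g$, with $g_n\to g$ in $L^{p'}(Q)^d$. Then
$(b_n,z_n,A_n+g_n,0)$ is a $\gamma_n$-balance. Apply Lemma \ref{lem:chain} to the truncations
$\psi=\TT_{(-\ell,\ell)}$ and let $\ell\to\infty$. Monotone convergence gives, for every $t$,
\begin{equation}\label{energy}
\int_\O B_n(b_n(t))+\int_0^t\!\int_\O(A_n+g_n)\cdot\nabla z_n=\int_\O B_n(b_n(0)).
\end{equation}
By \eqref{hyp:a} and \eqref{B}, $(z_n)$ is bounded in $L^p(0,T;W^{1,p}_0(\O))$, $(A_n)$ in
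$L^{p'}(Q)^d$, and $(b_n(t))$ in $L^2(\O)$ uniformly in $t$. Along a subsequence,
$z_n\weakto z$, $A_n\weakto A$, and Lemma \ref{lem:limit} applies. Thus $b_n\to b$ in
$C([0,T];L^2(\O)\weak)$, and $(b,z,A+g,0)$ is a $\gamma$-balance with
$b(0)=\beta(u^{\rm ini})$. This balance satisfies the analogue of \eqref{energy}, so
$B(b)\in L^\infty(0,T;L^1(\O))$.

Let $u$ be the image of $b+z$ under a monotone right inverse of $\beta+\zeta$. Since
$b\in\gamma(z)$, we have $b=\beta(u)$ and $z=\zeta(u)$.

We can write $\nu_n=N_n\circ\beta_n$ with $N_n:\RR\to\RR$ an $L$-Lipschitz function. Along a
subsequence, $N_n\to N$ locally uniformly, and $\nu=N\circ\beta$. The function $\nu$ is
constant on each plateau of $\zeta$, so $N$ is constant on the closure of each jump of
$\gamma$. By Lemma \ref{lem:limit}(ii), $\nu_n(u_n)\to\nu(u)$ in measure. Dominated convergence
then yields
\begin{equation}\label{anG}
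a_n(x,\nu_n(u_n),G)\to a(x,\nu(u),G)\ \text{ in }L^{p'}(Q)^d
\quad\text{for every }G\in L^p(Q)^d.
\end{equation}

\subsection{Step 2: convergence of the energy and of $\nu_n(u_n)$}

Let $t_n\to t$ in $[0,T]$, and set
\[
\mathcal M_n=\big(A_n-a_n(x,\nu_n(u_n),\nabla z)\big)\cdot(\nabla z_n-\nabla z)\ge0.
\]
Expand this product and use \eqref{anG}, \eqref{energy} and the energy identity of the limit.
We obtain
\begin{equation}\label{defect}
\int_\O B_n(b_n(t_n))+\int_0^{t_n}\!\int_\O\mathcal M_n\to\int_\O B(b(t)).
\end{equation}
Let $(\sigma_x)$ be the Young measure of any subsequence of $(b_n(t_n))$. Its barycentre is
$b(t)$. By \eqref{lsc} and Jensen's inequality, along that subsequence,
\[
\int_GB(b(t))\le\int_G\langle\sigma_x,B\rangle\le\liminf_{n\to\infty}\int_GB_n(b_n(t_n))
\quad\text{for every measurable }G\subset\O.
\]
Apply this to $G$ and to $\O\setminus G$, and compare with \eqref{defect}. There are three
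consequences.

First, taking $t_n=T$, we see that $\mathcal M_n\to0$ in $L^1(Q)$. Second,
$B_n(b_n(t_n))\weakto B(b(t))$ in $L^1(\O)$. By the Dunford--Pettis theorem and \eqref{B},
\begin{equation}\label{equi}
(b_n(t_n)^2)_{n}\text{ is equi-integrable on }\O.
\end{equation}
Third, $\langle\sigma_x,B\rangle=B(b(x,t))$ a.e., so $\sigma_x$ satisfies \eqref{jensen}. Hence
$N_n(b_n(t_n))\to N(b(t))$ in measure, and in $L^2(\O)$ by \eqref{equi}.

By Section \ref{ssec:young}, $N(b)$ is continuous and $N_n(b_n)\to N(b)$ uniformly, with values
in $L^2(\O)$. The same argument applied to a constant sequence shows that each $N_n(b_n)$ is
continuous. Thus $\nu_n(u_n)\to\nu(u)$ in $C([0,T];L^2(\O))$.

\subsection{Step 3: the flux and the gradient}

We use the arguments of G.J. Minty \cite{minty} and of J. Leray and J.-L. Lions \cite{ll}.
Since $\mathcal M_n\to0$ in $L^1(Q)$, we have $\int_QA_n\cdot\nabla z_n\to\int_QA\cdot\nabla z$.
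Monotonicity and \eqref{anG} give
\[
\int_Q\big(A-a(x,\nu(u),G)\big)\cdot(\nabla z-G)\ge0\quad\text{for every }G\in L^p(Q)^d.
\]
Take $G=\nabla z\pm\eps\widetilde G$, divide by $\eps$ and let $\eps\to0$. This shows that
$A=a(x,\nu(u),\nabla z)$, so $u$ solves \eqref{P}.

Suppose that $a$ is strictly monotone. By \eqref{hyp:a} and Young's inequality,
\[
|\nabla z_n|^p\le C(\mathcal M_n+\overline a^{\,p'}+|\nabla z|^p).
\]
Along a subsequence, $\mathcal M_n\to0$ and $\nu_n(u_n)\to\nu(u)$ almost everywhere. At almost
every point $(\nabla z_n)$ is then bounded, and each of its cluster points $\xi$ satisfies
$(a(x,\nu(u),\xi)-a(x,\nu(u),\nabla z))\cdot(\xi-\nabla z)=0$. So $\nabla z_n\to\nabla z$ a.e.,
and in $L^p(Q)^d$ by Vitali's theorem. This completes the proof of (i).

\subsection{Step 4: strong convergence of the enthalpy}

Under the hypotheses of (ii), the quadruples $(b_n,z_n,A_n,f_n)$ are $\gamma_n$-balances
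satisfying (A1) and (A2). Set
\[
\omega_n=|A_n-a(x,\nu_n(u_n),\nabla z_n)|.
\]
The sequence $(\nu_n(u_n),\nabla z_n)$ is bounded in $L^1$, so \eqref{conv} shows that
$\omega_n\to0$ in measure. It is bounded in $L^{p'}(Q)$, and hence tends to $0$ in $L^1(Q)$.
Since $a$ is Carath\'eodory and $a(x,s,0)=0$, (A3$'$) follows.

Suppose that \eqref{U} holds. Then $\varphi(|\xi|)\le|a(x,0,\xi)|$ for $\xi\ne0$, so
$\varphi(0+)=0$ and $\varphi(s)\le C_0(1+s^{p-1})$. We have
$|A_n|\le\Lambda\varphi(|\nabla z_n|)+\omega_n$, and
\[
A_n\cdot\nabla z_n\ge
\begin{cases}
\varphi(|\nabla z_n|)|\nabla z_n|-\omega_n&\text{if }|\nabla z_n|\le1,\\
\underline a\,(2C_0)^{-1}\varphi(|\nabla z_n|)|\nabla z_n|&\text{if }|\nabla z_n|>1.
\end{cases}
\]
So (A3) holds with a constant multiple of $\varphi$ and a larger $\Lambda$.

In both cases Theorem \ref{th:comp} applies. The weak limit being known, $b_n\to b$ in
$C([0,T];L^1_{\rm loc}(\O))$. If $t_n\to t$, then $b_n(t_n)\to b(t)$ in measure, and in
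$L^2(\O)$ by \eqref{equi}. Hence $b$ is continuous and $b_n\to b$ uniformly, with values in
$L^2(\O)$. Each $b_n$ is continuous with values in $L^1_{\rm loc}(\O)$, and \eqref{equi} for a
constant sequence shows that it is continuous with values in $L^2(\O)$. \qed

\appendix

\section{A lemma in one variable}\label{app:one}

In this appendix, limits and monotonicity in $t$ are understood up to a null set.

\begin{lemma}\label{lem:one}
Let $J=(k_-,k_+)$ be a nonempty open interval and $F\in C([0,T])$. Let $(\pi_t)_{0<t<T}$ be a
measurable family of probability measures on $\overline J$ with finite first moments, whose
barycentre $w$ belongs to $BV(0,T)$. Assume that:
\begin{enumerate}[\rm(a)]
\item $\liminf_{t\to0}\langle\pi_t,|\cdot-w_0|\rangle=0$ for some $w_0\in\RR$;
\item for every $\kappa\in\RR$, $\langle\pi_t,(\cdot-\kappa-F(t))^+\rangle$ is nonincreasing on
each open interval where $w<k_+$ a.e. and $\kappa+F\in J$;
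\item for every $\kappa\in\RR$, $\langle\pi_t,(\kappa+F(t)-\cdot)^+\rangle$ is nonincreasing on
each open interval where $w>k_-$ a.e. and $\kappa+F\in J$.
\end{enumerate}
Then $\pi_t$ is a Dirac mass for a.e. $t$.
\end{lemma}

\begin{proof}
The set $O=\{t\in(0,T):w(t-)\in J\text{ and }w(t+)\in J\}$ is open. For a.e. $t\notin O$, the
barycentre $w(t)$ is an endpoint of $J$, and $\pi_t$ is a Dirac mass. Let $(t_0,t_1)$ be a
component of $O$, and set
\[
c=w(t_0+),\qquad k(t)=c+F(t)-F(t_0),\qquad G(t)=\langle\pi_t,|\cdot-k(t)|\rangle.
\]

\emph{If $t_0>0$, then $c$ is an endpoint of $J$.} Suppose that $c\in J$. As $t_0\notin O$, the
limit $w(t_0-)$ is an endpoint, say $k_+$. Choose $\kappa$ with $c<\kappa+F(t_0)<k_+$. The
function in (c) is nonincreasing near $t_0$. It is at most $k_+-w(t)$, which tends to $0$ as
$t\uparrow t_0$. It is at least $\kappa+F(t)-w(t)$, which has a positive limit as
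$t\downarrow t_0$. This is a contradiction.

When $c$ is an endpoint, $\langle\pi_t,|\cdot-c|\rangle=|w(t)-c|$. When $t_0=0$, (a) gives
$c=w_0$. In all cases, therefore, $\liminf_{t\downarrow t_0}G(t)=0$.

\emph{We have $k(t)\in J$ for $t>t_0$ close to $t_0$.} This is clear if $c\in J$. By symmetry,
suppose that $c=k_+$ and that the claim fails. There are then points $t^*>t_0$, arbitrarily
close to $t_0$, at which $k$ attains its maximum over $[t_0,t^*]$. For such a $t^*$ and all
small $\eps>0$, the function $\widetilde k=k-k(t^*)+k_+-\eps$ takes values in $J$ on
$[t_0,t^*]$. By (c), $\langle\pi_t,(\widetilde k(t)-\cdot)^+\rangle$ is nonincreasing on
$(t_0,t^*)$. It is at most $k_+-w(t)$, which tends to $0$ as $t\downarrow t_0$. So it vanishes,
and $w\ge\widetilde k$ on $(t_0,t^*)$. Letting $\eps\to0$ gives $w(t^*-)=k_+$, contrary to
$t^*\in O$.

Let $(t_0,t_2)$ be the largest interval of this form in $(t_0,t_1)$ on which $k\in J$. By (b)
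and (c), $G$ is nonincreasing there. Hence it vanishes, and $\pi_t$ is the Dirac mass at
$k(t)$. If $t_2<t_1$, then $k(t_2)=w(t_2-)\in J$, which contradicts maximality. So $t_2=t_1$.
\end{proof}

\section{Counterexamples}\label{app:ex}

We prove Theorem \ref{th:sharp}. For (a), take $u_n=(t/T)\sin(nx_1)$. Then $\zeta(u_n)=0$, and
$f_n=T^{-1}\sin(nx_1)$ tends to $0$ strongly in $L^{p'}(0,T;W^{-1,p'}(\O))$ and weakly-$*$ in
$L^\infty(Q)$.

For (b), we construct a stationary temperature whose flux heats a Cantor set of positive
measure on which the temperature vanishes. We first take $d=2$.

\subsection{Operators with a prescribed flux}

Call a pair $(z,A)$ \emph{admissible} if $z$ is Lipschitz, $A$ is bounded,
$A\cdot\nabla z\ge2|\nabla z|^p$, and $A=0$ where $\nabla z=0$. Put
$D=A-|\nabla z|^{p-2}\nabla z$, so that $|D|\le2|A|$ and
$D\cdot\nabla z\ge\frac12A\cdot\nabla z$. With
$\tau(s)=\operatorname{sign}(s)\min(1,|s|^{q-1})$, define
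\[
a[z,A](x,\xi)=|\xi|^{p-2}\xi+\tau\Big(\frac{D(x)\cdot\xi}{D(x)\cdot\nabla z(x)}\Big)D(x),
\]
omitting the second term where $\nabla z=0$. This operator is strictly monotone, and it
satisfies $a[z,A](x,\xi)\cdot\xi\ge|\xi|^p$ and $a[z,A](x,\nabla z)=A$. Its second term is
bounded by $2|A|$ and by $|D|^q(D\cdot\nabla z)^{1-q}|\xi|^{q-1}$. The upper bound in (b)
therefore holds if
\begin{equation}\label{qbound}
|A|^{q'}\le C\,A\cdot\nabla z,\qquad q'=q/(q-1).
\end{equation}

We also use pairs of the form $z=Z(\varrho)$ and $A=\lambda(\varrho)x/\varrho$, where
$\varrho=\max(|x_1|,|x_2|)$. They satisfy $|\nabla z|=|Z'|$, $A\cdot\nabla z=\lambda Z'$ and
$\dive A=\lambda'+\lambda/\varrho$. The normal component of $A$ on the boundary of
$[-r,r]^2$ is $\lambda(r)$.

\subsection{A building block}

For $0<\eps\le1/4$, let $G_\eps$ be the square $[-1,1]^2$ with the four squares
$\{\eps<|x_1|<1-\eps,\ \eps<|x_2|<1-\eps\}$ removed. Its intersection with
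$\{0\le x_2\le x_1\}$ is a hexagon. Divide the hexagon into four triangles by joining the
vertex $(1-\eps,\eps)$ to the others. Let $(\widehat z,\widehat w)$ be affine on each triangle,
with the following values:
\[
\begin{array}{c|cccccc}
x&(1-\eps,\eps)&(\eps,\eps)&(0,0)&(1,0)&(1,1)&(1-\eps,1-\eps)\\\hline
(\widehat z,\widehat w)&(0,1/2)&(0,0)&(1/2,0)&(1,0)&(1,1)&(0,1)
\end{array}
\]
The triangles have areas between $\eps/4$ and $\eps/2$. They are mapped, with orientation
preserved, onto four fixed nondegenerate triangles. The field
$\widehat A=\frac18(\partial_2\widehat w,-\partial_1\widehat w)$ is divergence-free, and
$8\widehat A\cdot\nabla\widehat z$ is the Jacobian of $(\widehat z,\widehat w)$. Hence
\begin{equation}\label{block}
|\nabla\widehat z|+|\widehat A|\le C/\eps,\qquad\widehat A\cdot\nabla\widehat z\ge1/C.
\end{equation}
The function $\widehat w$ is constant on each edge lying on $\{x_2=0\}$ or $\{x_1=x_2\}$, so no
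flux crosses these edges. Extend $(\widehat z,\widehat A)$ to $G_\eps$ by the symmetries of the
square; the field remains divergence-free. On the outer boundary, $\widehat z=1$ and
$\widehat A$ has constant normal component, with total outward flux $1$. On the boundary of
each removed square, $\widehat z=0$ and $\widehat A$ has constant normal component, with total
flux $1/4$ out of that square.

\subsection{The limit operator}

Let $\eps_j=(j+2)^{-2}$, $r_0=1$ and $r_{j+1}=(\frac12-\eps_j)r_j$. Starting from
$E_0=[-1,1]^2$, let $E_{j+1}$ be obtained by replacing each square of $E_j$ with the closures
of the four holes of a rescaled copy of $G_{\eps_j}$. Then $E_j$ consists of $4^j$ squares of
half-side $r_j$. Since $\sum\eps_j<\infty$, $r_j$ is comparable to $2^{-j}$ and
$E=\bigcap_jE_j$ has positive measure. Set $M=|E|/2$.

Fix $\varkappa\in(p',q')$ and let $h_j=h2^{-j\varkappa}$, with $h>0$ small. On $E$ put $z=0$
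and $A=0$. In a square of $E_j$ with centre $\overline x$, outside $E_{j+1}$, put
\[
z=h_{j+1}+(h_j-h_{j+1})\,\widehat z\Big(\frac{x-\overline x}{r_j}\Big),\qquad
A=\frac{M4^{-j}}{r_j}\,\widehat A\Big(\frac{x-\overline x}{r_j}\Big),
\]
using the block with $\eps=\eps_j$. The values of $z$ and the normal components of $A$ match
between generations. By \eqref{block}, on $E_j\setminus E_{j+1}$,
\[
|\nabla z|\le Ch2^{-j(\varkappa-1)}(j+2)^2,\qquad|A|\le C2^{-j}(j+2)^2,\qquad
A\cdot\nabla z\ge C^{-1}h2^{-j\varkappa}.
\]
Since $p(\varkappa-1)>\varkappa$, the pair is admissible on $E_0$ if $h$ is small. Since
$q'>\varkappa$, it satisfies \eqref{qbound}.

Outside $E_0$, take the pair given by $\lambda(\varrho)=M(2-\varrho)/8$,
$2|Z'|^{p-2}Z'=\lambda$ and $Z(1)=h$. Let $\varrho_*>1$ be the first zero of $Z$, and
$\O=(-\varrho_*,\varrho_*)^2$. The pair $(z,A)$ is admissible on $\O$ and satisfies
\eqref{qbound}. Moreover $z\ge0$, $z=0$ on $\partial\O$, and the function
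$g=-\ch_{\O\setminus E_0}(\lambda'+\lambda/\varrho)$ is bounded. Set $a=a[z,A]$.

\subsection{The perturbed problems}

Let $(z_n,A_n)=(z,A)$ outside $E_n$. Define $\rho_n>0$ by $4(r_n^2-\rho_n^2)=M4^{-n}$. Then
$\rho_n^2/r_n^2=1-M/|E_n|\to1/2$, and $r_n-\rho_n$ is comparable to $2^{-n}$. In each square of
$E_n$, with the origin moved to its centre, take the pair given by
\[
Z(\varrho)=h_n\Big(\frac{(\varrho-\rho_n)^+}{r_n-\rho_n}\Big)^{p'},\qquad
\lambda(\varrho)=\frac{(\varrho^2-\rho_n^2)^+}{2\varrho}.
\]
The values and the normal components match on $\partial E_n$. Since
$\lambda\ge\frac12(\varrho-\rho_n)^+$, the pair is admissible if
$4(p'h_n)^{p-1}\le(r_n-\rho_n)^p$. This holds for all $n$ when $h$ is small, because
$\varkappa(p-1)>p$.

Let $\Sigma_n$ be the union of the inner squares $\{\varrho<\rho_n\}$. Then $z_n=0$ on
$\Sigma_n$ and $\dive A_n=\ch_{E_n\setminus\Sigma_n}-g$. Consequently, for $T=1$, the function
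\[
u_n(x,t)=1+z_n(x)-t\,\ch_{\Sigma_n}(x)
\]
satisfies $\zeta(u_n)=z_n$ and solves $(\mathrm P_n)$ with
\[
a_n=a[z_n,A_n],\qquad f_n=g-\ch_{E_n},\qquad u_n^{\rm ini}=1+z_n.
\]
The initial data converge uniformly, and $f_n\to g-\ch_E$ in $L^r(Q)$ for all $r<\infty$. The
operators $a_n$ and $a$ coincide outside $E_n$. On $E_n$ they differ by at most $2|A_n|+2|A|$,
which tends uniformly to $0$.

Finally, $\ch_{\Sigma_n}\to\frac12\ch_E$ weakly-$*$. This limit is not a characteristic
function, so no subsequence of $(u_n(t))$ converges in $L^1(\O)$ when $t>0$.

\subsection{Higher dimensions}

For $d>2$, work on $\O\times\{y\in\RR^{d-2}:|y|<1\}$. Let $\phi(y)=1-|y|^{p'}$, so that
$|\nabla\phi|^{p-2}\nabla\phi=-(p')^{p-1}y$. Replace $(z_n,A_n)$ with
\[
\widetilde z_n=\phi z_n,\qquad
\widetilde A_n=2^p\big(\phi^{p-1}A_n,\ 2z_n^{p-1}|\nabla\phi|^{p-2}\nabla\phi\big),
\]
and do the same for $(z,A)$. These pairs are admissible, and \eqref{qbound} is preserved
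because $(p-1)q'>p$. For $T=2^{-p}$, the functions
$1+\phi z_n-2^pt\,\phi^{p-1}\ch_{\Sigma_n}$ solve the corresponding problems with sources
$2^p\phi^{p-1}f_n+Cz_n^{p-1}$, where $C$ depends only on $d$ and $p$. The data converge as
before, and the solutions do not converge strongly. \qed

\end{document}
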